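\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\avP}{\langle P\rangle}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\bf NEUTRINO PHYSICS WITH ANY NUMBER OF STERILE STATES}\\[2mm]
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Short-baseline $\nu_\mu\to\nu_e$ appearance is bounded in terms of $\nu_e$ and $\nu_\mu$ disappearance for any number $N$ of sterile neutrinos, with arbitrary masses and phases. For suitably averaged rates, no sterile sector gives more appearance than a single state. For peak rates, the coefficient $1/4$ of the $3+1$ scheme becomes $\cot^2[\pi/(2N+2)]/(N+1)^2<4/\pi^2$. Both coefficients are the best possible. The consequences for LSND are described.
\end{abstract}

\section{Motivations}

A treatment of sterile neutrinos that does not depend on their number is desirable on several grounds.

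\begin{itemize}
\item Langacker's 1995 survey \cite{pl} concluded with a counting problem. Three neutrinos could not easily supply the solar and atmospheric effects together with hot dark matter, and the first LSND events threatened to make matters worse. The remedies he listed were sterile states and nearly degenerate masses.

\item The solar and atmospheric effects have since been established, and they take up both independent splittings. The final LSND result, an average $\bar\nu_\mu\to\bar\nu_e$ probability of $(0.264\pm0.067\pm0.045)\%$ \cite{lsnd}, is still unexplained \cite{review}. How much appearance sterile states can supply is the part of the counting problem that remains.

\item A single sterile state works badly. It ties appearance to disappearance, and a global fit finds the two in conflict at $4.9\sigma$ \cite{hardin}. MicroBooNE now excludes the LSND region of this scheme at 95\% CL \cite{uboone}.

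\item Richer sterile sectors have been examined one at a time. They include two or three states \cite{hardin,fits}, Kaluza--Klein towers \cite{strumia,carena}, decaying states \cite{hardin}, and broad states \cite{banks}. No finite list of fits can cover all such models.
\end{itemize}

The solar part of \cite{pl} dealt with a similar abundance of models by using only the few properties that they all share \cite{hbl}. I do the same here for the sterile sector.

For one state, $\sin^22\theta_{\mu e}\simeq\frac14\sin^22\theta_{ee}\sin^22\theta_{\mu\mu}$ \cite{oy}. The closest earlier work on $N$ states is that of Giunti and Zavanin \cite{gz}, who showed that this relation holds for each state separately. That leaves the total open, because the appearance amplitudes add coherently while the disappearance dips can fall at different $L/E$. Summing with the Schwarz inequality gives a bound with $1$ in place of $\frac14$ (Section 2). It has been argued that several states do little better than one \cite{strumia,ps}, and the fits agree. However, I know of no sharp bound for any $N>1$.

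Sharp bounds for every $N$ are derived in Section 3. In Section 4 they are combined with solar and atmospheric limits to give the minimum $\nu_\mu$ disappearance that a $3+N$ explanation of LSND must produce.

\section{Theory of $3+N$ Mixing}

Let $t=L/2E$. The index $i$ runs over the three ordinary mass eigenstates, $j$ over the $N$ additional ones, and $k,l$ over all of them. For $\alpha=e,\mu$ define
\begin{equation}
w_{\alpha k}=|U_{\alpha k}|^2,\qquad d_\alpha=\sum_j w_{\alpha j},\qquad \omega_j=m_j^2-m_1^2\neq0,
\end{equation}
and write $s(x)=|1-e^{-ix}|^2=2(1-\cos x)$.

I assume the following.
\begin{itemize}
\item[(i)] The neutrinos propagate in vacuum, and $U$ is unitary and independent of energy.
\item[(ii)] The three ordinary states are degenerate. This is the usual short-baseline approximation, and it is dropped in Section 4.
\item[(iii)] The additional states carry at most half of each flavor, $d_\alpha\le\frac12$.
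\end{itemize}
Nothing is assumed about $N$, the sizes or signs of the $\omega_j$, or the CP phases. There is no expansion in the mixing.

Since the $e$ and $\mu$ rows of $U$ are orthogonal, the appearance probability is
\begin{equation}
P(t)=|A(t)|^2,\qquad A(t)=\sum_jU_{ej}U^*_{\mu j}\,(e^{-i\omega_jt}-1).\label{A}
\end{equation}
The disappearance probability $D_\alpha=1-P(\nu_\alpha\to\nu_\alpha)$ is, with or without (ii),
\begin{equation}
D_\alpha(t)=\sum_{k<l}w_{\alpha k}w_{\alpha l}\,s\big((m_k^2-m_l^2)t\big).\label{D}
\end{equation}
For antineutrinos $U\to U^*$, which changes none of the bounds below.

With $Q_\alpha(t)=\sum_jw_{\alpha j}s(\omega_jt)$ one has
\begin{equation}
(1-d_\alpha)\,Q_\alpha\le D_\alpha\le Q_\alpha.\label{Q}
\end{equation}
The first inequality keeps only the pairs $(i,j)$ in (\ref{D}). The second follows from $D_\alpha=1-|1-G|^2=Q_\alpha-|G|^2$, where $G=\sum_jw_{\alpha j}(1-e^{-i\omega_jt})$.

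The Schwarz inequality applied to (\ref{A}) gives $P\le4d_ed_\mu$, and the average of $Q_\alpha$ over all $t$ is $2d_\alpha$. For small mixing, therefore, $P\lesssim(\sup D_e)(\sup D_\mu)$. This is the bound with coefficient $1$ mentioned above.

Any choice of the $U_{ej}$ and $U_{\mu j}$ that obeys (iii) occurs in some unitary matrix. To complete the two rows one needs two 3-vectors with squared lengths $1-d_e$ and $1-d_\mu$ and inner product $-\sum_jU_{ej}U_{\mu j}^*$. They exist because
\[
\Big|\sum_jU_{ej}U^*_{\mu j}\Big|^2\le d_ed_\mu\le(1-d_e)(1-d_\mu).
\]

The sums over $j$ may be infinite, or may be integrals. I denote both cases by $N=\infty$. This covers towers and broad states, and also invisible decay. A mass eigenstate of width $\Gamma_j$ evolves for $t\ge0$ with the factor
\begin{equation}
e^{-i\omega_jt-\gamma t}=\int\frac{d\omega}{\pi}\,\frac{\gamma}{(\omega-\omega_j)^2+\gamma^2}\,e^{-i\omega t},\qquad\gamma=m_j\Gamma_j .
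\end{equation}
It therefore gives the same amplitudes and the same $d_\alpha$ as a continuum of stable states.

\section{Laboratory Limits}

\subsection{Averaged Rates}

An appearance experiment measures $\avP=\int P\,d\rho$. The probability distribution $\rho$ of $t$ contains the flux, cross section, acceptance and resolution. A disappearance measurement, or any fixed linear combination of bins from several such measurements, gives $X_\alpha=\int D_\alpha\,d\sigma_\alpha$. I call the finite measure $\sigma_\alpha$ a window. The responses to a splitting $\omega$ are
\begin{equation}
\ell(\omega)=\int s(\omega t)\,d\rho(t),\qquad a_\alpha(\omega)=\int s(\omega t)\,d\sigma_\alpha(t).
\end{equation}
A window may have negative weights, provided that $a_\alpha(\omega)\ge0$ for all $\omega$.

\result{1}{Fix $\rho$, $\sigma_e$, $\sigma_\mu$ and a constant $K\ge0$. If the inequality
\begin{equation}
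(1-d_e)(1-d_\mu)\,\avP\le K\,X_eX_\mu\label{R1}
\end{equation}
holds in every $3+1$ model, then it holds in every $3+N$ model, including $N=\infty$.}

For $N=1$ one has $\avP=d_ed_\mu\ell(\omega)$ and $X_\alpha=d_\alpha(1-d_\alpha)a_\alpha(\omega)$. The hypothesis is thus equivalent to
\begin{equation}
\ell(\omega)\le K\,a_e(\omega)\,a_\mu(\omega)\quad\hbox{for all }\omega.\label{cond}
\end{equation}
For general $N$, apply to (\ref{A}) the triangle inequality in $L^2(\rho)$, then (\ref{cond}), and then the Schwarz inequality:
\begin{equation}
\avP\le\Big[\sum_j\sqrt{w_{ej}w_{\mu j}\,\ell(\omega_j)}\Big]^2
\le K\Big[\sum_jw_{ej}a_e(\omega_j)\Big]\Big[\sum_jw_{\mu j}a_\mu(\omega_j)\Big].\label{chain}
\end{equation}
From (\ref{D}) and $a_\alpha\ge0$,
\begin{equation}
X_\alpha=\sum_{k<l}w_{\alpha k}w_{\alpha l}\,a_\alpha(m_k^2-m_l^2)\ge(1-d_\alpha)\sum_jw_{\alpha j}a_\alpha(\omega_j).\label{X}
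\end{equation}
Together these prove (\ref{R1}).

\subsection{The Matched Window}

For every appearance experiment there is a window that makes (\ref{cond}) an identity. Define $b_n$ by
\begin{equation}
1-\sqrt{1-z}=\sum_{n\ge1}b_nz^n=\frac z2+\frac{z^2}8+\frac{z^3}{16}+\cdots,\qquad|z|\le1.\label{b}
\end{equation}
The $b_n$ are positive and sum to one. Choose $n$ with probability $b_n$, draw $t_1,\dots,t_n$ independently from $\rho$, and give them independent, equally likely signs. The matched window $\sigma$ is the distribution of $|\pm t_1\pm\cdots\pm t_n|$. (This is a discrete form of Bochner's subordination \cite{bochner}.)

The window depends only on $\rho$. Apart from the folding at $t=0$, it is a mixture of shifted and reflected copies of $\rho$, so it demands no finer resolution than the appearance experiment has.

\result{2}{Let $X_\alpha=\int D_\alpha\,d\sigma$, with $\sigma$ the matched window. For every $N\le\infty$,
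\begin{equation}
(1-d_e)(1-d_\mu)\,\avP\le\tfrac12\,X_eX_\mu.\label{R2}
\end{equation}
Equality holds in every $3+1$ model, whatever its mass and mixings.}

To see this, put $\chi(\omega)=\int\cos\omega t\,d\rho$, so that $\ell=2(1-\chi)$. For given $n$ the average of $\cos\omega(\pm t_1\pm\cdots\pm t_n)$ is $\chi^n$. By (\ref{b}), $\int\cos\omega t\,d\sigma=1-\sqrt{1-\chi}$. The response of $\sigma$ is then
\begin{equation}
a(\omega)=2\sqrt{1-\chi(\omega)}=\sqrt{2\,\ell(\omega)}.\label{a}
\end{equation}
Hence (\ref{cond}) holds with $K=\frac12$ and with equality for all $\omega$, which proves both statements.

No other window, used for both flavors, gives a stronger bound of the form (\ref{R1}). If $\sigma'$ is valid with constant $K'$, then (\ref{cond}) and (\ref{a}) require $\sqrt{K'}\,a'\ge a/\sqrt2$. The equality in (\ref{X}) then gives $K'X'_eX'_\mu\ge\frac12X_eX_\mu$ in every model.

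Additional states generally lower the ratio of the two sides of (\ref{R2}). Suppose that $\rho$ has a density, so that $a(\omega)>0$ for $\omega\ne0$, and that $\avP>0$. If two additional states of different mass both mix with $\nu_e$, or both with $\nu_\mu$, a positive term was dropped in (\ref{X}) and the inequality is strict. For example, a fully averaged tower with small real positive mixings and weights proportional to $1/n^2$ has the ratio $\frac12[1+\zeta(4)/\zeta(2)^2]=7/10$. This agrees with the factor given by Strumia \cite{strumia}.

For a beam with a single value of $t$ the window follows from the Fourier series
\begin{equation}
2\left|\sin\frac x2\right|=\frac4\pi\sum_{n\ge1}\frac{s(nx)}{4n^2-1},\label{fourier}
\end{equation}
and (\ref{R2}) reads
\begin{equation}
(1-d_e)(1-d_\mu)\,P(t)\le\frac{16}{\pi^2}
\Big[\sum_{n\ge1}\frac{D_e(nt)}{4n^2-1}\Big]\Big[\sum_{n\ge1}\frac{D_\mu(nt)}{4n^2-1}\Big].
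\end{equation}
Appearance at one baseline is thus controlled by disappearance at its integer multiples. The first three carry $6/7$ of the weight.

\subsection{Peak Rates}

The quantity that generalizes $\sin^22\theta_{\alpha\alpha}$ is the depth of the deepest dip, $\hat D_\alpha=\sup_tD_\alpha(t)$. It is not a fixed linear function of $D_\alpha$, so Result 1 does not apply. Here extra states do help, by an amount that can be found exactly.

\result{3}{Let $M=N+1$, and suppose that $\hat D_e,\hat D_\mu\le\frac12$. Then for all $t$
\begin{equation}
P(t)\le C_N\,g_N(\hat D_e)\,g_N(\hat D_\mu),\label{R3}
\end{equation}
where
\begin{equation}
C_N=\Big(\frac1M\cot\frac\pi{2M}\Big)^2,\qquad
g_N(D)=\frac{2D}{1+\sqrt{1-2ND/M}}=D+O(D^2).
\end{equation}
For $N=\infty$ the same holds with $C_\infty=4/\pi^2$ and $N/M=1$. For no $N$ can $C_N$ be replaced by a smaller number.}

For $N=1$ the right side is $(1-\sqrt{1-\hat D_e})(1-\sqrt{1-\hat D_\mu})$, which is the exact $3+1$ amplitude \cite{gz}. Values of $C_N$ are listed in Table~\ref{tabC}.

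\begin{table}[t]\centering
\begin{tabular}{|lccccc|}\hline\hline
$N$ & 1 & 2 & 3 & 4 & $\infty$\\ \hline
$C_N$ & $1/4$ & $1/3$ & 0.364 & 0.379 & 0.405\\
$C_N/C_1$ & 1 & 1.33 & 1.46 & 1.52 & 1.62\\ \hline\hline
\end{tabular}
\caption{The best coefficient in (\ref{R3}), and the largest gain over the $3+1$ scheme at fixed small peak disappearance.}
\label{tabC}
\end{table}

By (\ref{A}) and the Schwarz inequality,
\begin{equation}
P(t)\le B_e(t)B_\mu(t),\qquad B_\alpha(t)=\sum_j2w_{\alpha j}\left|\sin\frac{\omega_jt}2\right|.
\end{equation}
It is therefore enough to show that $B\le\sqrt{C_N}\,g_N(\hat D)$ for each flavor. I drop the flavor index and let $\Lambda=\sup_tQ(t)$. The case $\Lambda=0$ is trivial, so let $\Lambda>0$. Since $Q$ and $B$ are even in each $\omega_j$, one may take $\omega_j>0$. Suppose first that $N$ is finite.

\medskip\noindent{\it Step 1: the total mixing.} I show that
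\begin{equation}
2d\le\frac NM\,\Lambda.\label{step1}
\end{equation}
The argument combines the greedy coloring of distance graphs \cite{cch} with Hoffman's bound on the chromatic number \cite{hoffman}.

The integer combinations of the $\omega_j$ form a finitely generated subgroup of $\mathbb R$, which is isomorphic to some $\mathbb Z^r$. Let $Y$ be the finite set of real numbers that corresponds to a large cube in $\mathbb Z^r$. Let $n_j$ be the number of $y\in Y$ for which $y-\omega_j\in Y$. As the cube grows, $n_j/|Y|\to1$.

Color the points of $Y$ in increasing order, giving $y$ a color different from those of all the points $y-\omega_j$ in $Y$. At most $N$ colors are forbidden at each stage, so $M$ colors suffice. Represent the colors by the $M$ vertices of a regular simplex, which are unit vectors with mutual scalar products $-1/N$. Let ${\bf v}_y$ be the vector assigned to $y$, and put ${\bf V}(t)=\sum_{y\in Y}{\bf v}_ye^{iyt}$.

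The function
\[
\Lambda-Q(t)=\Lambda-2d+2\sum_jw_j\cos\omega_jt
\]
is non-negative. The average of $|{\bf V}|^2$ over all $t$ is $|Y|$, and that of $|{\bf V}|^2\cos\omega_jt$ is $-n_j/N$. Averaging $(\Lambda-Q)|{\bf V}|^2$ therefore gives
\[
(\Lambda-2d)\,|Y|-\frac2N\sum_jw_jn_j\ge0.
\]
Dividing by $|Y|$ and letting the cube grow yields $\Lambda-2d-2d/N\ge0$, which is (\ref{step1}).

\medskip\noindent{\it Step 2: the phases.} I show that
\begin{equation}
B(t)\le\frac\Lambda M\cot\frac\pi{2M}.\label{step2}
\end{equation}
Fix $t$. Let $\lambda$ be the probability distribution on the circle that puts weight $2w_j/\Lambda$ at each angle $x=\omega_jt$, and the remaining weight $1-2d/\Lambda$ at $x=0$. Then $B(t)/\Lambda=\int|\sin(x/2)|\,d\lambda$, and
\begin{equation}
\lambda(\{0\})\ge\frac1M,\qquad\int\cos nx\,d\lambda=1-\frac{Q(nt)}\Lambda\ge0\quad(n=1,2,\dots),\label{lam}
\end{equation}
where the first property is (\ref{step1}). I compare $\lambda$ with the uniform distribution $\lambda_M$ on the angles $2\pi n/M$, $n=0,\dots,N$. The comparison is the linear programming argument for the optimality of the regular polygon \cite{ck}, written out for this case.

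With $c=\cos x$, the Fej\'er kernel
\begin{equation}
F(c)=\frac{\sin^2(Mx/2)}{\sin^2(x/2)}=M+2\sum_{n=1}^N(M-n)\cos nx\label{fejer}
\end{equation}
is a polynomial in $c$. It is non-negative on the circle and vanishes at the nonzero angles of $\lambda_M$. For $u=\cosh v>1$ one has $F(u)>0$ and
\begin{equation}
\frac1{u-c}=h(c)+\frac{F(c)}{F(u)(u-c)},\qquad h(c)=\frac{F(u)-F(c)}{F(u)(u-c)}.\label{split}
\end{equation}
The identity
\[
\frac{\cosh nv-\cos nx}{\cosh v-\cos x}=\frac{\sinh nv}{\sinh v}+2\sum_{p=1}^{n-1}\frac{\sinh(n-p)v}{\sinh v}\cos px
\]
is checked by multiplying out. Together with (\ref{fejer}) it shows that $h=\sum_{p=0}^{N-1}h_p\cos px$ with all $h_p\ge0$.

Now integrate (\ref{split}) against $\lambda$, keep only $x=0$ in the last term, and use (\ref{lam}):
\begin{equation}
\int\frac{d\lambda}{u-c}\ge h_0+\frac{F(1)}{M\,F(u)(u-1)}=\int\frac{d\lambda_M}{u-c}.\label{compare}
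\end{equation}
The equality holds because $\cos px$ averages to zero under $\lambda_M$ for $1\le p<M$, and $F$ vanishes at its other angles.

Finally, for $q=|\sin(x/2)|$ one has $q^2=(1-c)/2$ and
\[
q=\frac2\pi\int_0^\infty\frac{q^2\,dy}{q^2+y^2}
=\frac2\pi\int_0^\infty\Big[1-\frac{2y^2}{1+2y^2-c}\Big]dy.
\]
The integrand is non-negative, so the integrations over $x$ and $y$ may be exchanged. Using (\ref{compare}) with $u=1+2y^2$,
\[
\int q\,d\lambda\le\int q\,d\lambda_M=\frac1M\sum_{n=0}^N\sin\frac{\pi n}M=\frac1M\cot\frac\pi{2M}.
\]
This is (\ref{step2}).

For $N=\infty$ both steps are immediate. The average of $Q$ over all $t$ is $2d$, so $2d\le\Lambda$. Equation (\ref{fourier}) and $\sum_{n\ge1}(4n^2-1)^{-1}=\frac12$ give $B\le2\Lambda/\pi$.

\medskip\noindent{\it Step 3: from $\Lambda$ to $\hat D$.} By (\ref{Q}) and (\ref{step1}),
\[
\hat D\ge(1-d)\Lambda\ge\frac{2M}N\,d(1-d).
\]
Since $d\le\frac12$, it follows that $1-2d\ge\sqrt{1-2N\hat D/M}$. Hence $\Lambda\le\hat D/(1-d)\le g_N(\hat D)$. With (\ref{step2}) this proves (\ref{R3}).

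\medskip\noindent{\it Step 4: the extremal spectrum.} Label the additional states by $n=1,\dots,N$. For any $t_0>0$ and small $\eta>0$ take
\begin{equation}
\omega_n=\frac{2\pi n}{Mt_0},\qquad w_{en}=w_{\mu n}=\eta\,(M-n),\qquad\arg(U_{en}U^*_{\mu n})=\frac{\pi n}M.\label{ext}
\end{equation}
A unitary matrix with these entries exists by Section 2. From (\ref{fejer}),
\[
Q(t)=\eta\,\big[M^2-F(\cos\omega_1t)\big]\le\eta M^2,
\]
so $\hat D_\alpha\le\eta M^2$ by (\ref{Q}). At $t=t_0$ all terms of (\ref{A}) have the same phase. Pairing $n$ with $M-n$ gives
\[
|A(t_0)|=2\eta\sum_{n=1}^N(M-n)\sin\frac{\pi n}M=\eta M\cot\frac\pi{2M}.
\]
Thus $P(t_0)=C_N(\eta M^2)^2\ge C_N\hat D_e\hat D_\mu$. Since $g_N(D)/D\to1$ as $D\to0$, no smaller coefficient is possible. The same is true of $C_\infty$, because $C_N\to4/\pi^2$. This completes the proof.

For example, an optimal $3+2$ scheme has splittings in the ratio $1:2$, weights in the ratio $2:1$, and a relative CP phase of $60^\circ$.

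\section{Solar and Atmospheric Neutrinos}

The solar and atmospheric splittings violate (ii), and laboratory data cover only a finite range $t\le T$. Both effects can be included in Result 2 with explicit error terms. Drop (ii), let $|m_i^2-m_1^2|\le\Delta$, and define
\begin{gather*}
\tau^2=\int t^2d\rho,\qquad X_\alpha^T=\int_{t\le T}D_\alpha\,d\sigma,\\
\kappa=\tau\Big(\Delta+\frac4T\Big),\qquad\epsilon=\tau\sum_{i=2,3}|U_{ei}U_{\mu i}|\,|m_i^2-m_1^2|.
\end{gather*}

\result{4}{For every $N\le\infty$,
\begin{equation}
\sqrt{\avP}\le\epsilon+\sqrt{Z_eZ_\mu},\qquad
Z_\alpha=\min\Big\{2d_\alpha,\ \frac{X^T_\alpha}{\sqrt2\,(1-d_\alpha)}+\kappa\,d_\alpha\Big\}.\label{R4}
\end{equation}}

Let $\delta(\omega)=\sqrt{\ell(\omega)}$ be the $L^2(\rho)$ norm of $1-e^{-i\omega t}$. It satisfies
\[
\delta(\omega)\le2,\qquad\delta(\omega)\le|\omega|\tau,\qquad\delta(\omega+\omega')\le\delta(\omega)+\delta(\omega').
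\]
The amplitude (\ref{A}) now has two more terms, from $i=2,3$, whose norms add up to at most $\epsilon$. The triangle and Schwarz inequalities give
\[
\sqrt{\avP}\le\epsilon+\sqrt{\bar B_e\bar B_\mu},\qquad\bar B_\alpha=\sum_jw_{\alpha j}\delta(\omega_j)\le2d_\alpha.
\]

It remains to bound $\bar B_\alpha$ by the second entry in (\ref{R4}). The average of $s(\omega t)$ over $0\le\omega\le2/T$ is $2(1-z^{-1}\sin z)$ with $z=2t/T$. This is non-negative, and it exceeds $1$ for $t>T$. By (\ref{a}), the weight of $\sigma$ beyond $T$ is therefore at most
\[
\frac T2\int_0^{2/T}a(\omega)\,d\omega\le\frac T2\int_0^{2/T}\sqrt2\,\omega\tau\,d\omega=\frac{\sqrt2\,\tau}T.
\]
Since $s\le4$ and $\delta=a/\sqrt2$, it follows that for each $i$
\[
\delta(\omega_j)\le\delta(m_j^2-m_i^2)+\Delta\tau\le\frac1{\sqrt2}\int_{t\le T}s\big((m_j^2-m_i^2)t\big)\,d\sigma+\kappa.
\]
Multiply by $w_{\alpha i}w_{\alpha j}$, sum over $i$ and $j$, and use (\ref{D}). The result is
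\[
(1-d_\alpha)\bar B_\alpha\le X_\alpha^T/\sqrt2+\kappa\,d_\alpha(1-d_\alpha),
\]
which proves (\ref{R4}). The terms of (\ref{D}) that involve two ordinary states were not used, so they may be left out of $X^T_\alpha$.

Taking the first entry for $Z_e$ and the second for $Z_\mu$, one finds for $\sqrt{\avP}\ge\epsilon$ that
\begin{equation}
X_\mu^T\ge\sqrt2\,(1-d_\mu)\left[\frac{(\sqrt{\avP}-\epsilon)^2}{2d_e}-\kappa\,d_\mu\right].\label{floor}
\end{equation}

Solar and atmospheric data supply the limits on $d_e$ and $d_\mu$ needed here. For stable states with $\omega_j\gtrsim0.1$ eV$^2$ the fast oscillations average out. In the usual approximations the survival probability is then $(1-d_\alpha)^2\tilde P_{\alpha\alpha}+\sum_jw_{\alpha j}^2$, where $\tilde P$ refers to the three ordinary states \cite{sk}. The division of $d_\alpha$ among the states affects only the last term, which is at most $d_\alpha^2$.

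Solar fits in the $3+1$ scheme with standard fluxes give $2\sigma$ upper limits on $d_e$ between 0.025 and 0.045 \cite{solar,gmp}. The limit is somewhat weaker if the fluxes are freed and the luminosity constraint is kept \cite{gmp}. Super-Kamiokande finds $d_\mu<0.041$ at 90\% CL, and estimates that $\nu_e$ mixing could reduce its sensitivity by up to 40\% \cite{sk}. I take $d_\mu\le0.06$.

For LSND I take the rms value of $L/E$ to be at most 1 m/MeV, so that $\tau\le2.54$ eV$^{-2}$, and I cut the window at $L/E=100$ m/MeV. I also use $\Delta\le2.6\times10^{-3}$ eV$^2$, $m_2^2-m_1^2\le7.6\times10^{-5}$ eV$^2$, $|U_{e3}U_{\mu3}|\le0.13$ and $|U_{e2}U_{\mu2}|\le\frac12$. These give $\kappa\le0.047$ and $\epsilon\le10^{-3}$. The resulting values of (\ref{floor}) are shown in Table~\ref{tabX}.

\begin{table}[t]\centering
\begin{tabular}{|lcc|}\hline\hline
 & $d_e\le0.025$ & $d_e\le0.045$\\ \hline
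$\avP=0.264\%$ (LSND central value) & 6.3\% & 3.3\%\\
$\avP=0.10\%$ (about $2\sigma$ lower) & 2.1\% & 1.0\%\\ \hline\hline
\end{tabular}
\caption{Lower bounds on the averaged $\nu_\mu$ disappearance $X_\mu^T$ at $L/E\le100$ m/MeV, for any number of sterile states. The entries are conditional on the inputs stated in the text and do not carry a joint confidence level.}
\label{tabX}
\end{table}

For comparison, the MINOS/MINOS+ limit on a single state, $d_\mu\lesssim0.005$ for splittings between $10^{-2}$ and 10 eV$^2$ (see \cite{hardin}), corresponds to $X_\mu\lesssim1.4\%$. That figure comes from a $3+1$ fit and is not a measurement of $X_\mu$, but it suggests that the required precision is within reach.

\section{Implications}

The counting argument of \cite{pl} pointed to sterile states and placed no limit on what they could achieve. The bounds above supply that limit. At fixed averaged disappearance, and up to the factors $1-d_\alpha$, one state is already optimal. At fixed small peak disappearance, a second state can raise the appearance probability by at most a third, and infinitely many by at most 62\%. The conflict between appearance and disappearance that is seen in the $3+2$ and $3+3$ fits thus reflects a constraint obeyed by all such models, including towers, continua and invisibly decaying states.

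The results have limits. (a) I have not fitted any data, and I do not claim that LSND is excluded for all $N$. (b) Published $3+1$ exclusion curves cannot simply be carried over. They weight the bins differently at each mass, whereas Result 1 requires one weighting for all masses. (c) Result 3 refers to the unsmeared short-baseline probabilities at all $t$. For real data one should use Results 2 and 4. (d) The matched window has positive weights, so it needs an absolute normalization of the rates. (e) Matter effects, energy-dependent mixing, decoherence and decays into visible neutrinos are outside assumption (i).

Within these limits, the whole class of models can be tested at once. The window $\sigma$ is fixed by the LSND flux and acceptance, and disappearance experiments need only report limits on the two numbers $X_e^T$ and $X_\mu^T$. If those limits are incompatible with (\ref{R4}), then vacuum mixing with sterile neutrinos cannot explain LSND, however many of them there are.

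\end{document}
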